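\documentclass[11pt]{amsart}

\usepackage[margin=1.20in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
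\DeclareMathOperator{\GL}{GL}

\title[Lattice-Point Counting by Euclid's Algorithm]
{Polynomial-Time Lattice-Point Counting by Euclid's Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Xin and Zhang that lattice points in
fixed dimension can be counted in polynomial time without Barvinok's
decomposition. We write a shifted simplicial cone $\cK\subseteq\RR^d$ as a
triangular system of inequalities and repeatedly split two adjacent
inequalities, with coefficients read from one continued fraction. The index
may increase, but a weighted sum of the logarithms of the diagonal entries
decays geometrically. The recursion is binary, has depth
$O_d(1+\log\log(2+\ind(\cK^*)))$, and returns a signed sum of at most
$(1+\log\ind(\cK^*))^{O_d(1)}$ unimodular cone generating functions. Its only
subroutine is Euclid's algorithm. Minkowski's theorem, lattice basis
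reduction, integer programming, Smith normal form and roots of unity are not
used.
\end{abstract}

\maketitle

\section{Introduction}

For $S\subseteq\RR^d$ and $\y=(y_1,\ldots,y_d)$, put
\[
 \sigma_S(\y):=\sum_{\z\in S\cap\ZZ^d}\y^{\z},
 \qquad \y^{\z}:=y_1^{z_1}\cdots y_d^{z_d}.
\]
The number of lattice points of a polytope $\cP$ is
$\sigma_{\cP}(1,\ldots,1)$. Its computation reduces to the case of a
\emph{shifted simplicial cone}
\[
 \cK=\mathbf v+\RR_{\geq0}\mathbf r_1+\cdots+\RR_{\geq0}\mathbf r_d,
\]
where $\mathbf v\in\QQ^d$ and the $\mathbf r_i$ are linearly independent
primitive integer vectors. The \emph{index} of $\cK$ is
$\ind(\cK):=|\det(\mathbf r_1,\ldots,\mathbf r_d)|$, and $\cK$ is
\emph{unimodular} if its index is $1$. We write $\cK^*$ for the cone dual to
$\cK-\mathbf v$. The central problem is to find a short representation
\begin{equation}\label{eq:output}
 \sigma_{\cK}(\y)=\sum_{k=1}^N\varepsilon_k
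 \frac{\y^{\mathbf a_k}}{\prod_{i=1}^d(1-\y^{\mathbf u_{ki}})},
 \qquad \varepsilon_k=\pm1,
\end{equation}
in which $\mathbf a_k\in\ZZ^d$ and each
$(\mathbf u_{k1},\ldots,\mathbf u_{kd})$ is a basis of $\ZZ^d$.

Barvinok \cite{Barvinok1994} solved this problem in polynomial time for fixed
$d$. He uses Minkowski's theorem to obtain a short vector in a
$d$-dimensional lattice, and exchanges it with each generator in turn to
obtain cones of smaller index. Dyer and Kannan \cite{DyerKannan1997}
simplified the evaluation of the resulting sum. The lower-dimensional cones
created by the exchange can be avoided by duality
\cite{BarvinokPommersheim1999}, by a perturbation \cite{Koeppe2007}, or by
half-open cones \cite{KoeppeVerdoolaege2008}. All these versions retain the
short vector and need lattice reduction or integer programming to find it.

A second line of work comes from MacMahon's partition analysis and goes back
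to Elliott \cite{Elliott1903}. Xin's \texttt{CTEuclid} \cite{Xin2015} uses
only division with remainder, but a step is only guaranteed to halve the
index, which does not give a polynomial bound. The \texttt{DecDenu} algorithm
\cite{XinZhangZhang2024} adds a multiplier found by lattice reduction.
Recently Xin and Zhang \cite[Theorem~8.2]{XinZhang2026} obtained a
polynomial-time algorithm on these lines, without Barvinok's decomposition.
Their proof combines averages over roots of binomial equations, repeated
Smith normalization and two invariants of exponent matrices. It also needs a
short vector, supplied by Minkowski's theorem and Lenstra's algorithm
\cite{Lenstra1983}.

We prove their theorem with a different algorithm, which never searches a
$d$-dimensional lattice. There are three ingredients.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The cone is described by a triangular system of $d$ integer
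inequalities. It is unimodular when the diagonal entries $h_1,\ldots,h_d$ all
equal $1$. The entry $h_1$ can always be made $1$ by rounding.

\item A two-term identity, applied to adjacent inequalities, replaces
$(h_{j-1},h_j)$ by $(h_{j-1}h_j,\,h_j')$ with $h_j'\leq h_{j-1}\sqrt{h_j}$.
Large entries thus move toward the first position, where they disappear.

\item If $j$ maximizes $4^{-j}\log h_j$, then $\sum_i8^i\log h_i$ shrinks by
a factor depending only on $d$.
\end{enumerate}
Theorem~\ref{thm:complexity} concludes that
Algorithm~\ref{alg:main} computes \eqref{eq:output} in polynomial time, with
recursion depth and number of terms at most
\[
 O_d\bigl(1+\log\log(2+\ind(\cK^*))\bigr)
 \qquad\text{and}\qquad
 (1+\log\ind(\cK^*))^{O_d(1)},
\]
respectively. These are the bounds stated in \cite{XinZhang2026}.

The individual tools are classical. The identity in (ii) is a form of
Elliott's reduction, whose geometry is explained in
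\cite{BreuerZafeirakopoulos2017}, combined with the sign rule for reversing
an inequality \cite{Lawrence1991}. Its coefficients are those of Thue's lemma
on small solutions of a congruence, and continued fractions are the standard
tool when $d=2$. Controlling operations on adjacent rows by a weighted
potential is an idea from the analysis of the LLL algorithm \cite{LLL1982}.
What appears to be new is that these two-dimensional steps suffice for a
polynomial bound in every fixed dimension, once the index is allowed to grow.

Section~\ref{sec:systems} introduces triangular systems, and
Section~\ref{sec:split} proves the local step. The algorithm is stated in
Section~\ref{sec:algorithm} and analyzed in Section~\ref{sec:complexity},
which completes the proof of the main theorem.
Section~\ref{sec:polyhedra} derives the consequences for counting and
partition analysis, and Section~\ref{sec:conclusion} discusses the dependence
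on $d$.

\section{Simplicial cones and triangular systems}
\label{sec:systems}

Throughout, the dimension $d\geq1$ is fixed.

\subsection{Basic notation and the sign rule}

A formal series $S=\sum_{\z\in\ZZ^d}c_{\z}\y^{\z}$ has the \emph{value} $P/Q$
if $QS=P$ for Laurent polynomials $P$ and $Q\neq0$. Cross-multiplication
shows that the value is unique and additive. Identities between generating
functions are understood as identities between their values.

A \emph{form} is an affine function on $\RR^d$ with integer coefficients. A
\emph{system} is a tuple $F=(f_1,\ldots,f_d)$ of forms whose linear parts are
independent. It defines the shifted simplicial cone
\[
 \cK(F):=\{f_1\geq0,\ldots,f_d\geq0\}.
\]
Number the generators $\mathbf r_i$ of this cone so that translation by
$\mathbf r_i$ increases $f_i$ by some $m_i>0$ and preserves the other forms.
Multiplying the series of $\cK(F)$ by $1-\y^{\mathbf r_i}$ replaces the
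condition $f_i\geq0$ by $0\leq f_i<m_i$. Doing so for all $i$ leaves a finite
sum. Hence the series has a value, the usual rational generating function,
which we denote by $\sigma(F)$. It does not depend on the order of the forms.

If $F(\z)=B\z-\mathbf c$ with $B\in\GL_d(\ZZ)$, then $\cK(F)$ is unimodular,
its lattice points are $B^{-1}(\mathbf c+\ZZ_{\geq0}^d)$, and
\begin{equation}\label{eq:leaf}
 \sigma(F)=\frac{\y^{B^{-1}\mathbf c}}
 {\prod_{i=1}^d(1-\y^{B^{-1}\mathbf e_i})}.
\end{equation}

\begin{lemma}[Sign rule]\label{lem:sign}
Replacing one condition $f_i\geq0$ of a system by $f_i<0$ multiplies the
generating function by $-1$.
\end{lemma}

\begin{proof}
The two series add up to the series of
$\{f_k\geq0\text{ for all }k\neq i\}$. This series is annihilated by
$1-\y^{\mathbf r_i}$, so its value is $0$.
\end{proof}

\subsection{The triangular model of a simplicial cone}

\begin{definition}
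A \emph{triangular system} is a system $F$ together with coordinates
$(x_1,\ldots,x_d)^{\mathsf T}=U\z$, where $U\in\GL_d(\ZZ)$, in which
\[
 f_i=a_{i0}+a_{i1}x_1+\cdots+a_{i,i-1}x_{i-1}+h_ix_i,
 \qquad h_i\geq1\quad(1\leq i\leq d).
\]
The integers $h_i$ are its \emph{pivots}. It is \emph{terminal} if all pivots
equal $1$. Its \emph{length} is the largest binary length of the $a_{ik}$,
the $h_i$ and the entries of $U$.
\end{definition}

A negative coefficient $h_i$ is corrected by replacing $x_i$ with $-x_i$, and
we do this without comment. The generating function of a terminal system is
given by \eqref{eq:leaf}.

\begin{proposition}\label{prop:initial}
Given a shifted simplicial cone $\cK$, one can compute in polynomial time a
triangular system $F$ with $\sigma(F)=\sigma_{\cK}$ and
$h_1\cdots h_d=\ind(\cK^*)$.
\end{proposition}

\begin{proof}
Invert the matrix of generators of $\cK$ and scale each row by a positive
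number to make it a primitive integer vector. The rows of the resulting
matrix $B$ generate $\cK^*$, so $|\det B|=\ind(\cK^*)$. An integer point $\z$
lies in $\cK$ exactly when $F(\z):=B\z-\lceil B\mathbf v\rceil\geq0$.

Start with $x_i=z_i$. The extended Euclidean algorithm gives a unimodular
change of two coordinates $x_i,x_k$ that turns $ax_i+bx_k$ into
$\gcd(a,b)\,x_i$. For $i=1,\ldots,d-1$ in turn, use such changes to remove
each $x_k$ with $k>i$ from $f_i$. The earlier forms involve neither
coordinate and are unaffected. After at most $\binom d2$ changes the system is
triangular, and the absolute value of its determinant is unchanged.
\end{proof}

\section{The two-term split and pivot reduction}
\label{sec:split}

In this section we display only the two forms of a system that change. The
other $d-2$ forms stay in their places.

\begin{lemma}[Two-term split]\label{lem:split}
Let $f,f'$ be two forms of a system, let $k\geq1$ and $r$ be integers, and
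put $w:=kf'-rf$. Then
\begin{equation}\label{eq:split}
 \sigma(f,f')=\sigma(w,f)-\sgn(r)\,\sigma(w,f'),
\end{equation}
where the last term is omitted if $r=0$.
\end{lemma}

\begin{proof}
If $r=0$, then $w\geq0$ is equivalent to $f'\geq0$. Otherwise both tuples on
the right are systems, and
\begin{align*}
 \{f\geq0,\ f'\geq0\}&=\{w\geq0,\ f\geq0\}\sqcup\{w<0,\ f'\geq0\}
 &&\text{if }r>0,\\
 \{f<0,\ f'\geq0\}&=\{w\geq0,\ f<0\}\sqcup\{w<0,\ f'\geq0\}
 &&\text{if }r<0.
\end{align*}
In each line we have cut the left side by the sign of $w$ and dropped a
redundant condition. Indeed $kf'=w+rf$, so $w\geq0$ and $rf\geq0$ force
$f'\geq0$, while $w<0$ and $f'\geq0$ force $rf>0$. Now impose the other $d-2$
inequalities and apply Lemma~\ref{lem:sign} to each strict inequality.
\end{proof}

\begin{lemma}[Pivot reduction]\label{lem:pivot}
Let $F$ be a triangular system of length $L$, and let $1\leq j\leq d$. In
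time polynomial in $L$, one can write $\sigma(F)$ as a signed sum of the
generating functions of at most two triangular systems, called the
\emph{children of $F$ at $j$}. The pivots $h_i'$ of each child satisfy
\begin{equation}\label{eq:pivots}
 \begin{cases}
  h_1'=1,&\text{if }j=1,\\
  h_{j-1}'=h_{j-1}h_j\ \text{ and }\ h_j'\leq h_{j-1}\sqrt{h_j},
  &\text{if }j\geq2,
 \end{cases}
\end{equation}
and the other pivots are unchanged. Each child has length at most $CL$, where
$C\geq2$ is an absolute constant.
\end{lemma}

\begin{proof}
If $j=1$, replace $f_1=a_{10}+h_1x_1$ by $\lfloor a_{10}/h_1\rfloor+x_1$.
This does not change the integer solutions.

Let $j\geq2$. Put $s=x_{j-1}$, $t=x_j$, $g=h_{j-1}$ and $h=h_j$. Let $\equiv$
denote equality up to an affine function of $x_1,\ldots,x_{j-2}$. Then
\[
 f:=f_{j-1}\equiv gs,\qquad f':=f_j\equiv as+ht
\]
for an integer $a$. Let $p/q$ be the last convergent of the continued
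fraction of $a/h$ with $q\leq\sqrt h$. It exists because the first convergent
has denominator $1$. Put $r:=qa-ph$. If $p/q=a/h$, then $r=0$. Otherwise the
next convergent has denominator $q^+>\sqrt h$, and the standard estimate
$|a/h-p/q|\leq1/(qq^+)$ \cite[Chapter~X]{HardyWright} gives $|r|\leq h/q^+$.
In both cases
\begin{equation}\label{eq:thue}
 1\leq q\leq\sqrt h,\qquad |r|\leq\sqrt h.
\end{equation}

Apply Lemma~\ref{lem:split} with $w=gq\,f'-rf$. Since $\gcd(p,q)=1$, Euclid's
algorithm gives integers $p',q'$ with $qp'-pq'=1$. Replace the coordinates
$s,t$ by
\[
 s':=ps+qt,\qquad t':=p's+q't.
\]
Then $s=-q's'+qt'$ and $t=p's'-pt'$, so
\[
 w\equiv gh\,s',\qquad
 f\equiv-gq's'+gq\,t',\qquad
 f'\equiv(hp'-aq')s'+r\,t'.
\]
Thus the system with $(w,f)$ in positions $j-1,j$ is triangular, with pivots
$(gh,gq)$ there. If $r\neq0$, so is the system with $(w,f')$, with pivots
$(gh,|r|)$. The change of coordinates does not affect the other pivots. Now
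\eqref{eq:thue} gives \eqref{eq:pivots}.

Finally, Euclid's algorithm finds $p,q,p',q'$ in polynomial time, and they
have $O(L)$ bits. Each integer in a child is obtained from these and the
integers of $F$ by a bounded number of additions, subtractions and
multiplications.
\end{proof}

\section{Algorithm}
\label{sec:algorithm}

It remains to choose the position $j$.

\begin{algorithm}\label{alg:main}
\leavevmode

\noindent\textbf{Input.} A full-dimensional rational shifted simplicial cone
$\cK\subseteq\RR^d$.

\noindent\textbf{Output.} A representation \eqref{eq:output} of
$\sigma_{\cK}(\y)$.

\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item Compute the triangular system $F$ of Proposition~\ref{prop:initial}.

\item If $F$ is terminal, return the term \eqref{eq:leaf}.

\item Otherwise choose $j$ for which the integer $h_j^{4^{d-j}}$ is largest.
Compute the children of $F$ at $j$ by Lemma~\ref{lem:pivot}, treat each of
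them recursively from Step~2, and return the signed sum of the results.
\end{enumerate}
\end{algorithm}

\begin{example}
Let $F=(z_1,z_2,f)$, where $f=z_1+z_2+hz_3$ and $h\geq2$. The first split has
$j=3$ and $w=f-z_2=z_1+hz_3$. Both children are then split at $j=2$, with the
new form $w-z_1=hz_3$, which is finally replaced by $z_3$. Along every branch
the pivots are
\[
 (1,1,h)\longrightarrow(1,h,1)\longrightarrow(h,1,1)\longrightarrow(1,1,1),
\]
and the output consists of four unimodular terms:
\[
 \sigma(F)=\sigma(z_3,z_1,z_2)-\sigma(z_3,w,z_2)
 -\sigma(z_3,z_1,f)+\sigma(z_3,w,f).
\]
\end{example}

\section{Complexity}
\label{sec:complexity}

For a triangular system $F$, put
\[
 \ell_i:=\log_2h_i\geq0,\qquad \mu(F):=\sum_{i=1}^d8^i\ell_i.
\]

\begin{lemma}[Decay of the potential]\label{lem:potential}
Every child $F'$ produced from $F$ in Step~3 satisfies
\[
 \mu(F')\leq(1-32^{-d})\,\mu(F).
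\]
\end{lemma}

\begin{proof}
The choice of $j$ means that $\ell_i\leq4^{i-j}\ell_j$ for all $i$. Hence
\[
 \mu(F)\leq4^{-j}\ell_j\sum_{i=1}^d32^i\leq32^d\ell_j,
\]
and it suffices to show that $\mu$ drops by at least $\ell_j$. If $j=1$, it
drops by $8\ell_1$. If $j\geq2$, then $\ell_{j-1}\leq\ell_j/4$, so
\eqref{eq:pivots} gives
\[
 \ell_{j-1}'=\ell_{j-1}+\ell_j,\qquad
 \ell_j'\leq\ell_{j-1}+\tfrac12\ell_j\leq\tfrac34\ell_j.
\]
Therefore
$\mu(F)-\mu(F')\geq\tfrac14\,8^j\ell_j-8^{j-1}\ell_j=8^{j-1}\ell_j\geq\ell_j$.
\end{proof}

\begin{theorem}[Complexity of Algorithm~\ref{alg:main}]
\label{thm:complexity}
Fix $d\geq1$. For a full-dimensional rational shifted simplicial cone
$\cK\subseteq\RR^d$, put $D:=\ind(\cK^*)$. Algorithm~\ref{alg:main} stops at
recursion depth
\[
 O_d\bigl(1+\log\log(2+D)\bigr)
\]
and writes $\sigma_{\cK}(\y)$ as a sum, with coefficients $\pm1$, of at most
\[
 (1+\log D)^{O_d(1)}
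\]
generating functions of shifted unimodular cones. The number of bit
operations is polynomial in the binary length of the generators and the
shift.
\end{theorem}

\begin{proof}
If $D=1$, the initial system is terminal and there is one term. Let $D\geq2$.
The initial system has $\mu\leq8^d\log_2D$. By Lemma~\ref{lem:potential}, a
system at depth $k$ has
\[
 \mu\leq\exp(-k/32^d)\,8^d\log_2D.
\]
A nonterminal system has $\mu\geq1$. Hence the depth is at most
\[
 H:=1+32^d\ln(8^d\log_2D).
\]
The output is correct by Lemma~\ref{lem:pivot} and \eqref{eq:leaf}.

The recursion tree is binary, so it has at most $2^H$ leaves and $2^{H+1}$
nodes. If the initial system has length $L_0$, every node has length at most
$C^HL_0$. Since $D\geq2$, we have $H=O_d(\log(1+\log D))$, and so
\[
 2^H\leq C^H\leq(1+\log D)^{O_d(1)}.
\]
This bounds the number of terms. By Proposition~\ref{prop:initial}, $L_0$ and
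$\log D$ are polynomially bounded in the input length. There are thus
polynomially many nodes, each of polynomial length and each processed in
polynomial time.
\end{proof}

\begin{remark}[Comparison with the earlier algorithms]
In Barvinok's recursion the index falls from $D$ to at most $D^{1-1/d}$ at
every step. In that of Xin and Zhang, the corresponding determinant falls to
at most $D^{1-1/d^2}$. Both need a short vector to achieve this descent.

Identity \eqref{eq:split} is dual to the most elementary exchange of
generators, in which the new vector lies in the plane of two old ones. For
$d=2$ our algorithm is therefore a version of the continued fraction method.
For $d\geq3$ it is not a descent on the index. For instance, the system
$(z_1,\,z_2,\,2z_1+3z_2+7z_3)$ has dual index $7$. Here $p/q=1/2$, $r=-1$ and
$w=4z_1+7z_2+14z_3$, and the two children have dual indices $14$ and $7$.
\end{remark}

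\section{General polyhedra and Laurent polynomial numerators}
\label{sec:polyhedra}

The passage from cones to polyhedra is usually made by Brion's theorem and
triangulation. To keep the argument elementary, we use instead the splitting
of summation bounds familiar from Fourier--Motzkin elimination; compare
\cite{Pugh1994}. Square brackets denote indicator functions on the integer
points.

\begin{lemma}\label{lem:elimination}
For fixed $d$, let $\cP\subseteq\RR^d$ be the set on which $n$ given forms
are nonnegative. In polynomial time one can write $[\cP]$ as a signed sum of
functions $[\cK(F)]$, where each $F$ is a system.
\end{lemma}

\begin{proof}
On integer points, every weak or strict rational affine inequality is
equivalent to one of the type $f\geq0$ with $f$ a form. We use induction on
the dimension; in dimension $0$ one only checks the signs of constants.

Cut $\cP$ into the parts $z_d\geq0$ and $z_d<0$, and replace $z_d$ by $-z_d$
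in the second. We may then assume that $z_d$ has a lower bound. Write the
inequalities involving $z_d$ as $z_d\geq\varphi_i(\z')$ and
$z_d\leq\psi_k(\z')$, where $\z'=(z_1,\ldots,z_{d-1})$. Let $\cP_{ik}$ be the
set of $\z'$ at which the remaining inequalities hold, $i$ is the first index
maximizing $\varphi_i$, $k$ is the first index minimizing $\psi_k$, and
$\varphi_i\leq\psi_k$. These sets are disjoint, each is defined by at most
$n$ inequalities, and
\[
 [\cP]=\sum_{i,k}[\z'\in\cP_{ik}]\,
 \bigl([z_d\geq\varphi_i(\z')]-[z_d>\psi_k(\z')]\bigr).
\]
If there is no upper bound, omit $k$ and everything involving $\psi_k$. Apply
the induction hypothesis to each $\cP_{ik}$. Appending one bound on $z_d$ to
a system in $\z'$ gives a system in $\z$. Each of the $d$ levels multiplies
the number of terms by $O((n+1)^2)$ and the binary length of the coefficients
by $O(1)$.
\end{proof}

\begin{corollary}
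Let $A\in\ZZ^{m\times n}$ have rank $m$ and columns $A_1,\ldots,A_n$, let
$\mathbf b\in\ZZ^m$, and put
$\cP(A,\mathbf b):=\{\boldsymbol\alpha\in\RR_{\geq0}^n:
A\boldsymbol\alpha=\mathbf b\}$. For fixed $d=n-m$, the following can be
computed in polynomial time:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\sigma_{\cP(A,\mathbf b)}(y_1,\ldots,y_n)$, as a signed sum of
unimodular cone generating functions;
\item the number of lattice points of $\cP(A,\mathbf b)$, if it is bounded;
\item the constant term in $\Lambda=(\lambda_1,\ldots,\lambda_m)$ of
$R(\Lambda,\y)/\prod_{j=1}^n(1-y_j\Lambda^{A_j})$, expanded in powers of the
$y_j$, for an explicitly given Laurent polynomial $R$ over $\QQ$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) In polynomial time one can either find that $A\boldsymbol\alpha=\mathbf b$
has no integer solution, or write its integer solutions as
$\boldsymbol\alpha_0+W\z$, $\z\in\ZZ^d$, with $W$ an integer matrix of rank
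$d$ \cite{KannanBachem1979}. The first case and the case $d=0$ are immediate.
Otherwise apply Lemma~\ref{lem:elimination} to
$\{\z:\boldsymbol\alpha_0+W\z\geq0\}$ and Theorem~\ref{thm:complexity} to each
resulting cone. This gives a sum of the form \eqref{eq:output} in $d$
variables. Apply the injective map $W$ to all exponents and multiply by
$\y^{\boldsymbol\alpha_0}$.

(ii) We evaluate the sum in $d$ variables by the usual specialization
\cite{Barvinok1994,DyerKannan1997}. Put
$\boldsymbol\beta=(1,\tau,\ldots,\tau^{d-1})$. Each of the $Nd$ products
$\boldsymbol\beta\cdot\mathbf u_{ki}$ is a nonzero polynomial in $\tau$ of
degree less than $d$. Hence some $\tau\in\{0,1,\ldots,Nd^2\}$ makes all of
them nonzero. Substitute $y_i=\exp(\beta_is)$. The count is the sum of the
constant terms in $s$ of the $N$ summands. Each summand has a pole of order
$d$, so only the first $d+1$ terms of the expansion of each factor are
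needed.

(iii) A monomial $c\,\y^{\mathbf a}\Lambda^{-\mathbf b}$ of $R$ contributes
$c\,\y^{\mathbf a}\sigma_{\cP(A,\mathbf b)}(\y)$. Apply (i) to each monomial.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

The proof of Theorem~\ref{thm:complexity} consists of the identity
\eqref{eq:split}, the pivot estimate \eqref{eq:pivots} and the potential
$\mu$. In particular, both counting lattice points and deciding whether one
exists can be done in polynomial time in fixed dimension with no Diophantine
approximation beyond continued fractions.

The cost lies in the constants hidden in $O_d$. Up to factors depending only
on $d$, our analysis bounds the number of terms by a power of $1+\log D$ with
exponent $32^d\ln2$. The corresponding exponents are $O(d\log d)$ for
Barvinok's algorithm and $O(d^2\log d)$ for that of Xin and Zhang. The weights
$4$ and $8$ were chosen to keep the proof short, and we make no claim about
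practical speed. It would be interesting to know whether some rule for
choosing two-term splits, using only Euclid's algorithm, gives an exponent
polynomial in $d$.

\begin{thebibliography}{99}

\bibitem{Barvinok1994}
A.~I. Barvinok, \emph{A polynomial time algorithm for counting integral points
in polyhedra when the dimension is fixed}, Math. Oper. Res. \textbf{19}
(1994), 769--779.

\bibitem{BarvinokPommersheim1999}
A.~Barvinok and J.~E. Pommersheim, \emph{An algorithmic theory of lattice
points in polyhedra}, MSRI Publ. \textbf{38}, Cambridge Univ. Press, 1999,
91--147.

\bibitem{BreuerZafeirakopoulos2017}
F.~Breuer and Z.~Zafeirakopoulos, \emph{Polyhedral Omega: a new algorithm for
solving linear Diophantine systems}, Ann. Comb. \textbf{21} (2017), 211--280.

\bibitem{DyerKannan1997}
M.~Dyer and R.~Kannan, \emph{On Barvinok's algorithm for counting lattice
points in fixed dimension}, Math. Oper. Res. \textbf{22} (1997), 545--549.

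\bibitem{Elliott1903}
E.~B. Elliott, \emph{On linear homogeneous Diophantine equations}, Quart. J.
Pure Appl. Math. \textbf{34} (1903), 348--377.

\bibitem{HardyWright}
G.~H. Hardy and E.~M. Wright, \emph{An Introduction to the Theory of Numbers},
5th ed., Oxford Univ. Press, 1979.

\bibitem{KannanBachem1979}
R.~Kannan and A.~Bachem, \emph{Polynomial algorithms for computing the Smith
and Hermite normal forms of an integer matrix}, SIAM J. Comput. \textbf{8}
(1979), 499--507.

\bibitem{Koeppe2007}
M.~K\"oppe, \emph{A primal Barvinok algorithm based on irrational
decompositions}, SIAM J. Discrete Math. \textbf{21} (2007), 220--236.

\bibitem{KoeppeVerdoolaege2008}
M.~K\"oppe and S.~Verdoolaege, \emph{Computing parametric rational generating
functions with a primal Barvinok algorithm}, Electron. J. Combin. \textbf{15}
(2008), R16.

\bibitem{Lawrence1991}
J.~Lawrence, \emph{Rational-function-valued valuations on polyhedra}, Discrete
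and Computational Geometry, DIMACS Ser. \textbf{6}, Amer. Math. Soc., 1991,
199--208.

\bibitem{LLL1982}
A.~K. Lenstra, H.~W. Lenstra, Jr., and L.~Lov\'asz, \emph{Factoring
polynomials with rational coefficients}, Math. Ann. \textbf{261} (1982),
515--534.

\bibitem{Lenstra1983}
H.~W. Lenstra, Jr., \emph{Integer programming with a fixed number of
variables}, Math. Oper. Res. \textbf{8} (1983), 538--548.

\bibitem{Pugh1994}
W.~Pugh, \emph{Counting solutions to Presburger formulas: how and why}, Proc.
ACM SIGPLAN PLDI 1994, 121--134.

\bibitem{Xin2015}
G.~Xin, \emph{A Euclid style algorithm for MacMahon's partition analysis},
J. Combin. Theory Ser. A \textbf{131} (2015), 32--60.

\bibitem{XinZhangZhang2024}
G.~Xin, Y.~Zhang, and Z.~Zhang, \emph{A combinatorial decomposition of
knapsack cones}, arXiv:2406.13974, 2024.

\bibitem{XinZhang2026}
G.~Xin and Z.~Zhang, \emph{Polynomial-time lattice-point counting without
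Barvinok decomposition}, arXiv:2608.11709, 2026.

\end{thebibliography}

\end{document}
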